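\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Park's matrix inequality]
{A short proof of Park's matrix inequality\\ for the Laplace equation, by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park's matrix inequality bounds the Hessian of $b^2=G^{2/(2-n)}$, where $G$ is
the Green function of a complete manifold with Euclidean volume growth, parallel
Ricci curvature, and nonnegative sectional curvature along $\nabla G$. We show by
a short Jacobi field argument that every such manifold is isometric to $\R^n$.
The inequality follows, with the sharp constant $2$ in place of $C\ge 10$ and with
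no a priori bound on the Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete, connected, noncompact Riemannian manifold with
$n\ge3$. Fix $x\in M$ and put $r=d(x,\cdot)$. Let $G$ be the minimal positive Green
function with pole at $x$, normalized as in \cite{P} so that $G=r^{2-n}$ on $\R^n$,
and let $b=G^{1/(2-n)}$. The sign of the curvature tensor is such that $R(u,w,u,w)$
is the sectional curvature of an orthonormal pair $u,w$. Consider the following
hypotheses.
\begin{itemize}
\item[(V)] For some $c>0$, $\Vol B_x(t)\ge ct^n$ for all $t>0$.
\item[(P)] $\nabla\Ric=0$.
\item[(S)] $R(\nabla G,w,\nabla G,w)\ge0$ for all tangent vectors $w$.
\end{itemize}

\begin{thm}[Park {\cite[Theorem 1.1]{P}}]\label{park}
Assume \textup{(V)}, \textup{(P)} and \textup{(S)}, and let $C\ge10$. Suppose that
$\Hess b^2\le Dg$ on $M\setminus\{x\}$ for some $D>0$, and that
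\[
\liminf_{\varepsilon\to0}\
\sup_{r(p)=\varepsilon,\ w\in T_pM,\ |w|=1}(\Hess b^2-Cg)(w,w)\le0 .
\]
Then $\Hess b^2\le Cg$ on $M\setminus\{x\}$.
\end{thm}

\subsection*{Previous work}
Theorem \ref{park} is an elliptic analogue of Hamilton's matrix Harnack estimate
\cite{H}. Park's proof, the only one I know of, computes the Laplacian of a
Harnack tensor by commuting derivatives of $G$ up to order four. It estimates the
resulting terms using Colding's sharp gradient estimate $|\nabla b|\le1$ \cite{C}.
It then applies Calabi's barrier maximum principle to the lowest eigenvalue, using
the decay of $G$ at infinity.

Maximum principle arguments of the same type give a K\"ahler version \cite{P2} and,
in recent work of Manea and Reznikov \cite{MR}, a sharp version on closed Einstein
manifolds of positive sectional curvature. Manea and Reznikov also observe that
their proof extends to nonparabolic flat manifolds, and they show that
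$\Hess b^2\le2g$ fails on certain products of a Euclidean space with closed
Einstein manifolds. Those products satisfy (P) and (S), but not (V). For flatness
theorems under other conditions on $G$, see \cite{C,HX,LP}.

\subsection*{What is new}
We prove Theorem \ref{park} by proving the following stronger statement, which to
my knowledge is new.

\begin{thm}\label{main}
Assume \textup{(V)} and \textup{(P)}, and assume \textup{(S)} on some punctured
neighborhood of $x$. Then $M$ is isometric to $\R^n$. In particular $b=r$, and
\[
\Hess b^2=2g\quad\text{on } M\setminus\{x\}.
\]
\end{thm}

Theorem \ref{park} follows at once, since $2\le C$. Its two assumptions on
$\Hess b^2$ are superfluous, and $\R^n$ is the only manifold to which it applies.

The idea is that the hypotheses force $\Ric=0$, so that the nonnegative quadratic
form in (S) has trace zero and vanishes. Since $\nabla G$ is almost radial near
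$x$, the radial curvature there is negligible compared with the full curvature.
But the radial curvature determines the metric, so the curvature must vanish to
infinite order at $x$.

The proof has no Bochner computation, tensor maximum principle, sharp gradient
estimate, or estimate of $G$ at infinity. The only property of $G$ used to prove
flatness is the direction of its gradient near the pole.

\section{Standard facts}

For $u\in T_pM$, let $R_u$ be the Jacobi operator, the symmetric endomorphism given
by $\langle R_uw,z\rangle=R(u,w,u,z)$. Then $\tr R_u=\Ric(u,u)$, and the Jacobi
equation along a geodesic $\gamma$ is $J''=-R_{\gamma'}J$. We use three classical
facts, none of which involves hypothesis (S) or the Hessian of $G$.

\smallskip
\noindent\textbf{(A) Myers and Bishop} (see \cite{Ch}).
Let $\Sigma$ be the set of $y\in T_xM$ for which the geodesic
$\gamma_y(t)=\exp_x(ty)$ is minimizing on $[0,1]$. If $y\in\Sigma$ and
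$\Ric(\gamma_y',\gamma_y')\ge\kappa$ on $[0,1]$, then $\kappa\le(n-1)\pi^2$. If
$\Ric\ge0$, then the Jacobian of $\exp_x$ is at most $1$ on $\Sigma$, so
$\Vol B_x(t)$ is at most the Euclidean volume of $\Sigma\cap\{|y|<t\}$.

\smallskip
\noindent\textbf{(B) Analyticity} (DeTurck--Kazdan \cite[Theorem 5.2]{DK}).
An Einstein metric in dimension $n\ge3$ is real analytic in geodesic normal
coordinates.

\smallskip
\noindent\textbf{(C) The pole.}
Near $x$ we have $\nabla G\ne0$, and the unit vector field
$\nu=-\nabla G/|\nabla G|$ satisfies $|\nu-\nabla r|\to0$ as $r\to0$.

This is the usual consequence of $G\sim r^{2-n}$ (see \cite{GS}). Indeed, in normal
coordinates the function $\varepsilon^{n-2}G(\varepsilon y)$ is harmonic for the
metric $g_{ij}(\varepsilon y)$, which tends smoothly to $\delta_{ij}$ as
$\varepsilon\to0$. These functions converge to $|y|^{2-n}$ locally uniformly on
$\R^n\setminus\{0\}$, hence locally in $C^1$ by interior elliptic estimates.
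Evaluating their gradients on $|y|=1$ gives (C).

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: $M$ is Ricci-flat}
By (S), $\Ric(\nu,\nu)=\tr R_\nu\ge0$ near $x$. For each unit vector $v\in T_xM$,
(C) gives $\nu(\gamma_v(t))\to v$ as $t\downarrow0$, so $\Ric(v,v)\ge0$. By (P),
$\Ric\ge0$ on all of $M$.

Also by (P), $\Ric(\gamma_y',\gamma_y')$ has the constant value $\Ric_x(y,y)$ along
$\gamma_y$. Hence (A) gives
\[
\Sigma\subset\{y\in T_xM:\ \Ric_x(y,y)\le(n-1)\pi^2\}.
\]
If $\Ric_x$ had an eigenvalue $\lambda>0$, with unit eigenvector $e$, then $\Sigma$
would lie in the slab $\lambda\langle y,e\rangle^2\le(n-1)\pi^2$. Then (A) would
give $\Vol B_x(t)=O(t^{n-1})$ as $t\to\infty$, contradicting (V). So $\Ric_x=0$,
and $\Ric\equiv0$ by (P).

\subsection*{Step 2: $M$ is flat}
Near $x$, the operator $R_\nu$ is positive semidefinite and has trace zero, so
$R_\nu=0$. By multilinearity and (C),
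\begin{equation}\label{key}
|R_{\nabla r}|=|R_{\nabla r}-R_\nu|\le2\,|\nabla r-\nu|\,|R|=o(1)\,|R|
\qquad\text{as } r\to0 .
\end{equation}
In normal coordinates at $x$, write $g_{ij}=\delta_{ij}+h_{ij}$. We show by
induction that $|R|=O(r^k)$ as $r\to0$ for every integer $k\ge0$. The case $k=0$ is
trivial.

Suppose that $|R|=O(r^k)$. Fix unit vectors $v,w\in T_xM$, and consider the Jacobi
field $J(t)=t\,(d\exp_x)_{tv}w$ along $\gamma_v$. It satisfies $J(0)=0$, $J'(0)=w$
and $|J|=O(t)$. By \eqref{key},
\[
J''=-R_{\nabla r}J=o(t^{k+1}).
\]
Integrating twice in a parallel orthonormal frame gives $J(t)=tw+o(t^{k+3})$.
Therefore
\[
h_{ij}(tv)\,w^iw^j=t^{-2}|J(t)|^2-1=o(t^{k+2}).
\]
Since $h$ is smooth and symmetric and $v,w$ are arbitrary,
\begin{equation}\label{taylor}
\text{all Taylor coefficients of $h_{ij}$ at $0$ of degree at most $k+2$ vanish.}
\end{equation}
Thus $\partial h=O(r^{k+2})$ and $\partial^2h=O(r^{k+1})$. The coordinate formula
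for the curvature now gives
\[
|R|=O\big(|\partial^2h|+|\partial h|^2\big)=O(r^{k+1}),
\]
which completes the induction.

So \eqref{taylor} holds for every $k$. By Step 1 and (B), $h$ is analytic, and hence
$h=0$ near $x$. The interior of $\{R=0\}$ is therefore nonempty. It is also closed,
by the identity theorem, because $R$ is analytic on a normal coordinate ball about
each point. As $M$ is connected, $R\equiv0$.

\subsection*{Step 3: $M=\R^n$}
Being complete and flat, $M=\R^n/\Gamma$ for a discrete group $\Gamma$ of isometries
acting freely. Suppose that $\varphi\in\Gamma$ is not the identity. A Euclidean
isometry without fixed points translates some line along itself. So in suitable
Euclidean coordinates $(s,z)\in\R\times\R^{n-1}$,
\[
\varphi(s,z)=(s+\tau,Az),\qquad \tau>0,\quad A\in O(n-1).
\]
Let $\tilde x$ be a lift of $x$. Every point of $B_x(t)$ has a lift with
$|z|\le t+|\tilde x|$. Applying a power of $\varphi$, which preserves $|z|$, we can
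also arrange that $0\le s\le\tau$. Hence $\Vol B_x(t)=O(t^{n-1})$ as $t\to\infty$,
contradicting (V).

Thus $\Gamma$ is trivial and $M=\R^n$. There $G=r^{2-n}$, so $b^2=r^2$ and
$\Hess b^2=2g$. This proves Theorem \ref{main}, and with it Theorem \ref{park}.
\qed

\section{Remarks}

\begin{remark}
If (S) is strengthened to nonnegativity of all sectional curvatures, then $\Ric=0$
gives $R=0$ directly, and neither (B) nor (C) is needed. Step 2 is there to cover
the hypothesis as Park states it, for planes containing $\nabla G$ only. The
distinction matters. The proof in the arXiv version of \cite{P} uses
$R(e_m,e_k,e_m,e_k)\ge0$ for an eigenbasis $\{e_k\}$ of the Harnack tensor, and these
planes need not contain $\nabla G$. The proof above uses only (S).
\end{remark}

\begin{remark}
Steps 1 and 3 are direct proofs of familiar facts. For instance, once $\Ric\ge0$ is
known, Step 1 also follows from the de Rham decomposition into Einstein factors, which
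is invoked in a related context in \cite{MR}. That the radial curvature determines
the Taylor series of $g$ in normal coordinates is also classical; see \cite{Gr}. The
new ingredient is \eqref{key} and the induction based on it.
\end{remark}

\begin{remark}
None of the three hypotheses of Theorem \ref{main} can be dropped. The product
$\R^3\times S^2$ is nonparabolic and satisfies (P) and (S). The Eguchi--Hanson space
satisfies (V) and (P). A circular cone in $\R^{n+1}$, with its tip smoothed to give a
convex hypersurface, satisfies (V) and (S). None of these is flat. In particular, the
argument does not address the variant with nonzero curvature error terms mentioned
in \cite[Remark 1.2]{P}.
\end{remark}

\end{document}
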